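# Term graphs, reduced powers, and the non-existence of W-types with reductions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Swan conjectured that some topos with a natural numbers object has a monic polynomial with reductions without an initial algebra, and that such a failure is consistent with IZF. We prove the first statement outright, and the second relative to a proper class of strongly compact cardinals. One parameter-free example serves for both; classically, its initial algebra is a singleton. We also show that the algebraic small object argument and free cubical fibrant replacement can fail in a topos, and we construct, without large cardinals, a well-pointed topos lacking free algebras for a countable equational theory. The method is to build well-founded coalgebras, similar to Garner's term graphs, that are too large to embed in any object of terms.

## 1. Introduction

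Throughout, *topos* means elementary topos with a natural numbers object.

A one-sorted *monic polynomial with reductions* [Sw1] consists of an object $Y$ of constructors, arities $(P_y)_{y\in Y}$, a subobject $R\subseteq Y$, and elements $k_y\in P_y$ for $y\in R$. An *algebra* is an object $W$ with a map
$$c:\sum_{y\in Y}W^{P_y}\to W\qquad\text{such that}\qquad y\in R\ \Rightarrow\ c(y,\alpha)=\alpha(k_y).$$
An initial algebra is called a *W-type with reductions*. These are among the simplest higher inductive types. Swan introduced them to carry out Garner's small object argument [Ga1] without transfinite colimits.

### Previous results

Ordinary W-types exist in every topos. Swan proved that W-types with reductions exist under the weak choice principle WISC. He also proved that they exist in all Boolean toposes, and in internal presheaves over them [Sw1, Theorems 3.19 and 4.16].

Fiore, Pitts and Steenkamp construct initial algebras for arbitrary equational theories from a form of WISC and universes [FPS]. In ZF, Swan constructs them for "image-preserving" equations, such as those of unordered countably branching trees [Sw2]. Van den Berg recently gave a constructive small object argument for cocomplete categories, assuming a limit ordinal for which the generators are presentable [vdB].

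On the negative side, Blass used Gitik's model, and hence large cardinals, to show that ZF does not provide free algebras for all infinitary equational theories [Bl, §9]. Lumsdaine and Shulman turned his example into a higher inductive type [LS, §9]. WISC itself can fail without large cardinals [Ka, Ro]. All these models are Boolean, so they have all W-types with reductions. This left the following open.

**Conjecture** (Swan [Sw1, Conjecture 9.2]).

1. There is a topos with a monic polynomial with reductions that has no initial algebra.
2. It is consistent with IZF that there is such a polynomial in the category of sets.

### New results

Identify a truth value $\varphi\in\Omega$ with a subset of $1=\{*\}$. A **$\Phi$-algebra** is an object $W$ with a map
$$c:\sum_{\varphi\in\Omega}W^\varphi\times W^\varphi\to W\qquad\text{such that}\qquad \varphi\ \Rightarrow\ c(\varphi,w,u)=w(*).$$
These are the algebras of a monic polynomial with reductions: take $Y=\Omega$, $P_\varphi=\varphi+\varphi$, $R=\{\top\}$ and $k_\top=\mathrm{inl}(*)$. Classically, a $\Phi$-algebra is just a pointed set.

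Theorems A, C and D are proved in ZFC.

**Theorem A.** *There is a topos $\mathcal E$ with no initial $\Phi$-algebra. The free topos has none either.*

**Theorem B.** *If ZFC with a proper class of strongly compact cardinals is consistent, then so is IZF with "there is no initial $\Phi$-algebra".*

**Theorem C.** *Let $\mathcal E$ be the topos constructed for Theorem A.*

1. *The family of monomorphisms $(\varphi+\varphi\to 1+\varphi)_{\varphi\in\Omega}$ does not cofibrantly generate an algebraic weak factorisation system on $\mathcal E$.*
2. *In cubical objects of $\mathcal E$, with all monomorphisms as cofibrations, no object with a global point has a free fibrant replacement.*

The terms in Theorem C are defined in Section 7.

**Theorem D.** *There is a well-pointed topos $\mathcal B$ with an object $\mathbb A$ on which neither of the following theories has a free algebra:*

1. *one $\omega$-ary operation, invariant under changing finitely many arguments;*
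2. *one $\omega$-ary operation, invariant under all permutations of its arguments.*

Theorem A proves part 1 of the conjecture. Theorem B proves part 2 under the hypothesis Blass used; I do not know whether that hypothesis is necessary.

Theorem D removes the large cardinals from the topos-theoretic form of Blass's result. Its second part says that unordered countably branching trees with labelled leaves, which exist in ZF [Sw2], cannot be constructed in classical higher-order logic.

### Method

We use well-founded coalgebras, which we call term graphs after the similar objects that Garner [Ga2] defined for an abstract endofunctor $F$. There, a term graph with inputs $A$ is a coalgebra $X\to A+FX$ restricting to the coproduct injection on $A$. An acyclic one has a canonical interpretation in every algebra [Ga2, §§5–6].

Garner starts from initial algebras and obtains acyclic term graphs and an algebraic weak factorisation system. In our setting, term graphs can exist when the object of terms does not. If a graph is maximally shared, its interpretation in an initial algebra is injective. So a sufficiently large such graph rules out the initial algebra, and with it the factorisation system.

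Our functor is a reduced power $K\mapsto K^I/\mathcal F$. The main observation is that, in sheaves on a suitable space, the reduction equation of a $\Phi$-algebra simulates this quotient.

Several ingredients have precedents. Well-founded extensional coalgebras go back to Osius and Taylor; see [Ta]. The reduced power by the cofinite filter is Louveau's jump from descriptive set theory. Our permutation model is in the spirit of Monro's models and Shani's analysis of them through jumps [Sh]. The use of Gitik's model follows Blass.

## 2. Term graphs over a reduced power

In this section we work in ZFA, that is, ZF with atoms allowed. No choice is used.

Fix a set $I$ and a proper filter $\mathcal F$ on it. For $I$-indexed families write $x\sim y$ if $\{i:x_i=y_i\}\in\mathcal F$, and put $JK=K^I/{\sim}$. For $s\in I^{<\omega}$ and $i\in I$, let $si$ be $s$ extended by $i$.

A **term graph with inputs $A$** is a set $X\supseteq A$ with a map $\xi:X\setminus A\to JX$ that is well-founded in the following sense. There is a function $\rho:X\to\mathrm{Ord}$ such that each $\xi(x)$ has a representative $(x_i)$ with $\rho(x_i)<\rho(x)$ for all $i$. We call such representatives *descending*. This condition replaces Garner's comonadic formulation of acyclicity, which presupposes initial algebras. The graph is **maximally shared** if $\xi$ is injective.

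We interpret term graphs in a many-sorted form of algebra. A **separating system over $A$** consists of sets $K_s$, injections $j_s:A\to K_s$, and maps
$$\sigma_s:\prod_{i\in I}K_{si}\to K_s\setminus j_s(A)\qquad(s\in I^{<\omega})$$
such that $\sigma_s(x)=\sigma_s(y)$ if and only if $x\sim y$.

**Lemma 1.** *Given a separating system over $A$, every maximally shared term graph with inputs $A$ injects into $K_{\langle\rangle}$.*

*Proof.* Define $e_s(x)\in K_s$, for all $s$ at once, by recursion on $\rho(x)$. For $a\in A$ put $e_s(a)=j_s(a)$. For $x\notin A$ put
$$e_s(x)=\sigma_s\big((e_{si}(x_i))_{i\in I}\big),$$
where $(x_i)$ is a descending representative of $\xi(x)$. Any two such representatives give the same value, so no choice is involved.

We show by induction on $\rho(x)$ that $e_s(x)=e_s(y)$ implies $x=y$, for all $s$ and $y$. If one of $x,y$ is an input, then both are, and they are equal because $j_s$ is injective. Otherwise take descending representatives $(x_i)$ and $(y_i)$. Then $e_{si}(x_i)=e_{si}(y_i)$ for all $i$ in some member of $\mathcal F$. By induction $x_i=y_i$ for these $i$. Thus $\xi(x)=\xi(y)$, and so $x=y$. ∎

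## 3. Initial algebras are unconfused

Let $(W,c)$ be an algebra for a monic polynomial with reductions. Put
$$D=\sum_{y\in Y}W^{P_y},\qquad D_R=\{(y,\alpha)\in D:y\in R\}.$$
Call the algebra **unconfused** if it satisfies
$$\forall d,d'\in D.\quad c(d)=c(d')\ \Rightarrow\ \big(d=d'\ \vee\ d\in D_R\ \vee\ d'\in D_R\big).\tag{1}$$
Logical functors preserve this property.

**Lemma 2.** *In any topos, and provably in IZF, an initial algebra is unconfused.*

*Proof.* We argue intuitionistically. Let $Q=\{B\subseteq D:D_R\subseteq B\}$. For $\alpha:P_y\to W$ and $\beta:P_y\to Q$, put
$$c'(y,\langle\alpha,\beta\rangle)=\Big(c(y,\alpha),\ \ D_R\cup\{(y,\alpha)\}\cup\{d\in D:y\in R\text{ and }d\in\beta(k_y)\}\Big).$$
If $y\in R$, then $(y,\alpha)\in D_R\subseteq\beta(k_y)$, so this value is $(\alpha(k_y),\beta(k_y))$. Hence $(W\times Q,c')$ is an algebra, and its projection to $W$ is a homomorphism.

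By initiality there is a homomorphism $W\to W\times Q$, and it has the form $\langle\mathrm{id},t\rangle$. The homomorphism equation gives two facts:

- $d\in t(c(d))$ for every $d$;
- if $d'\in t(c(d))$, then $d'\in D_R$ or $d'=d$ or $d\in D_R$.

If $c(d)=c(d')$, then $d'\in t(c(d'))=t(c(d))$, and (1) follows. ∎

## 4. Reductions simulate reduced powers

We return to ZFA, with $I$ and $\mathcal F$ as in Section 2. Let $T=I^{<\omega}$. Write $T_s$ for the set of sequences extending $s$, including $s$ itself, and put $T_s^\circ=T_s\setminus\{s\}$. For $F\in\mathcal F$ put
$$U(s,F)=\{s\}\cup\bigcup_{i\in F}T_{si}.$$
Call $U\subseteq T$ open if for each $s\in U$ there is $F\in\mathcal F$ with $U(s,F)\subseteq U$.

This is a topology, and the sets $U(s,F)$ form a base of open neighbourhoods of $s$. Each $T_s$ is open and homeomorphic to $T$. The set $T_s^\circ$ is the disjoint union of the open sets $T_{si}$.

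**Proposition 3.** *Let $W$ be an unconfused $\Phi$-algebra in $\mathrm{Sh}(T)$. Then every maximally shared term graph with one input injects into the set $W(T)$ of global sections.*

*Proof.* A section of $D$ over an open set $U$ is a triple $(V,w,u)$, with $V\subseteq U$ open and $w,u\in W(V)$. The algebra structure gives sections $c_U(V,w,u)\in W(U)$, compatible with restriction. The reduction equation says that
$$c_U(V,w,u)|_V=w.\tag{2}$$
Condition (1) says:

> (3) If $c_U(V,w,u)=c_U(V',w',u')$, then every point of $U\setminus(V\cup V')$ has an open neighbourhood on which the two triples have the same restriction.

Let $b\in W(T)$ be the value of $c_T$ on the unique triple with $V=\emptyset$. We also write $b$ for its restrictions. Define
$$K_s=\{x\in W(T_s):x|_{T_s^\circ}=b\},\qquad j_s(*)=b.$$
A family $x\in\prod_iK_{si}$ glues to a unique section $\hat x\in W(T_s^\circ)$. Put
$$\sigma_s(x)=c_{T_s}(T_s^\circ,b,\hat x).$$
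This lies in $K_s$ by (2). We check that these data form a separating system over $1$.

Suppose $x_i=y_i$ for all $i\in F$, where $F\in\mathcal F$. The triples defining $\sigma_s(x)$ and $\sigma_s(y)$ have the same restriction to $U(s,F)$, so the two sections agree there. Both equal $b$ on $T_s^\circ$. These two open sets cover $T_s$, so $\sigma_s(x)=\sigma_s(y)$.

Conversely, suppose $\sigma_s(x)=\sigma_s(y)$. Apply (3) at the point $s\notin T_s^\circ$. It gives $F\in\mathcal F$ such that $\hat x$ and $\hat y$ agree on $\bigcup_{i\in F}T_{si}$. Hence $x\sim y$.

Finally, suppose $\sigma_s(x)=b$. By (3) at $s$, the open sets $T_s^\circ$ and $\emptyset$ have the same intersection with some $U(s,F)$. Then $F=\emptyset$, contradicting properness of $\mathcal F$.

Since $K_{\langle\rangle}\subseteq W(T)$, Lemma 1 finishes the proof. ∎

## 5. A term graph that fits in no object

We use the standard construction of permutation models [Je, Chapter 4].

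### The model

Let $S=\{(m,t):m\ge1,\ t\in\omega^{\le m}\}$. This is a forest with one tree for each $m$. The *height* of $v=(m,t)$ is $h(v)=m-|t|$. Nodes of height $0$ are *leaves*. Every other node $v$ has children $vn=(m,tn)$ for $n\in\omega$.

Let $\chi_v\in(\mathbb Z/2)^S$ be the indicator function of the set consisting of $v$ and its descendants. Let $G$ be the additive group generated by these functions. Since $\chi_v\chi_w\in\{0,\chi_v,\chi_w\}$, the group $G$ is closed under pointwise products. Checking on generators shows that, for every $g\in G$ and every non-leaf $v$,
$$g(vn)=g(v)\quad\text{for all but finitely many }n.\tag{4}$$

Take a set $\mathbb X$ of atoms labelled by $S\times\mathbb Z/2$, and let $G$ act by
$$g\cdot(v,\varepsilon)=(v,\varepsilon+g(v)).$$
Let $\mathbb A\subseteq\mathbb X$ consist of the atoms $(v,\varepsilon)$ with $v$ a leaf.

For a finite set $E$ of non-leaves, put
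$$G_E=\{g\in G:g(vn)=0\text{ for all }v\in E,\ n\in\omega\}.$$
Say that $E$ *supports* $z$ if $G_E$ fixes $z$. Every atom $(v,\varepsilon)$ has a support: use the parent of $v$, or, by (4), use $v$ itself if it is a root. As $G$ is abelian, the subgroups $G_E$ generate a normal filter. The hereditarily supported objects therefore form a model $\mathcal N$ of ZFA.

Say that $E$ has *height at most $k$* if all its members do. Call a set $Z\in\mathcal N$ **$k$-bounded** if each of its elements has a support of height at most $k$. Call it **bounded** if it is $k$-bounded for some $k\in\omega$.

Let $\chi_E$ be the indicator function of the set of members of $E$ and their descendants. It belongs to $G$, since it is the sum of $\chi_v$ over those $v\in E$ with no proper ancestor in $E$. It equals $1$ on all children of members of $E$. If $E$ has height at most $k$, it vanishes on all nodes of height greater than $k$.

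**Lemma 4.** *If $Z$ is $k$-bounded, then its power set in $\mathcal N$ is $(k+1)$-bounded.*

*Proof.* Let $y\subseteq Z$ have support $E$. We show that $E_0=\{v\in E:h(v)\le k+1\}$ also supports $y$.

Let $g\in G_{E_0}$ and $z\in y$. Take a support $E'$ of $z$ of height at most $k$, and put $g'=g\chi_{E'}\in G$. Then $g-g'\in G_{E'}$, so $g\cdot z=g'\cdot z$.

We claim that $g'\in G_E$. If $v\in E_0$, then $g$ vanishes on the children of $v$. If $v\in E\setminus E_0$, then the children of $v$ have height greater than $k$, so $\chi_{E'}$ vanishes on them. This proves the claim.

Thus $g\cdot z=g'\cdot z\in g'\cdot y=y$. Hence $g\cdot y\subseteq y$, and equality follows because $g+g=0$. ∎

**Lemma 5.** *If $f:\mathbb X\to Z$ belongs to $\mathcal N$ and $Z$ is bounded, then $f(r,0)=f(r,1)$ for some $r\in S$.*

*Proof.* Let $Z$ be $k$-bounded and let $E$ support $f$. Choose a root $r$ with $h(r)>k$ whose tree contains no member of $E$. Let $E'$ be a support of $f(r,0)$ of height at most $k$.

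The element $g=\chi_r+\chi_r\chi_{E'}$ lies in $G_E\cap G_{E'}$ and satisfies $g(r)=1$. Therefore
$$f(r,1)=f(g\cdot(r,0))=g\cdot f(r,0)=f(r,0).\qquad∎$$

Let $\mathcal B$ be the category of bounded sets, with all functions between them that belong to $\mathcal N$. The bounded sets include $\omega$ and $\mathbb A$. They are closed under subsets in $\mathcal N$, finite unions and finite products. By Lemma 4 they are closed under power sets, and hence under function sets and quotients.

So $\mathcal B$ is a well-pointed topos, and its topos structure is computed as in $\mathcal N$.

### The graph

Take $I=\omega$ with the cofinite filter. For a non-leaf $v$ define
$$\xi(v,\varepsilon)=\big[\,n\mapsto(vn,\varepsilon)\,\big]\in J\mathbb X.$$
The displayed sequence is supported by $\{v\}$, so it belongs to $\mathcal N$. By (4),
$$g\cdot\xi(v,\varepsilon)=\big[\,n\mapsto(vn,\varepsilon+g(vn))\,\big]=\xi(v,\varepsilon+g(v)).$$
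Thus $\xi$ is equivariant and belongs to $\mathcal N$. It is injective, and height provides a rank function. So, in $\mathcal N$, the set $\mathbb X$ is a maximally shared term graph with inputs $\mathbb A$.

## 6. Proofs of Theorems D and A

**Proof of Theorem D.** (1) A free algebra on $\mathbb A$ in $\mathcal B$ is an initial algebra $K$ for the endofunctor $\mathbb A+J(-)$. By Lambek's lemma, its structure map $\mathbb A+JK\to K$ is bijective. Taking every $K_s$ equal to $K$ gives a separating system over $\mathbb A$. Lemma 1, applied in $\mathcal N$, yields an injection $\mathbb X\to K$. This contradicts Lemma 5.

(2) Suppose $K$ is a free algebra on $\mathbb A$, and work in $\mathcal N$. Lambek's lemma gives a bijection
$$\mathbb A+K^\omega/\mathrm{Sym}(\omega)\to K.$$
Any two bijective enumerations of a countably infinite set differ by a permutation of $\omega$. We therefore obtain an injection $\kappa$ from the set of countably infinite subsets of $K$ into $K$.

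For $x=(v,\varepsilon)\notin\mathbb A$, let $\Lambda(x)$ be the set of representatives $(x_n)$ of $\xi(x)$ with $x_n\in\{(vn,0),(vn,1)\}$ for all $n$. The function $\Lambda$ belongs to $\mathcal N$, because $\xi$ and the projection $\mathbb X\to S$ do. Each $\Lambda(x)$ is countably infinite in $\mathcal N$, since its members arise from any one of them by switching finitely many entries.

We define $e:\mathbb X\to K$ by recursion on height, showing at the same time that it is injective on the atoms of each fixed height. On $\mathbb A$ use the given injection. Elsewhere put
$$e(x)=\kappa\Big(\big\{\,\kappa(\{e(x_n):n\in\omega\})\ :\ (x_n)\in\Lambda(x)\,\big\}\Big).$$
By the induction hypothesis, each inner set is countably infinite and determines its sequence $(x_n)$. The outer set is therefore countably infinite, so $e(x)$ is defined. Among atoms of the given height, $e(x)$ determines $\Lambda(x)$, and hence $x$.

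In particular $e(r,0)\ne e(r,1)$ for every $r$, contradicting Lemma 5. ∎

**Proof of Theorem A.** We first reduce the number of inputs to one. In $\mathcal N$, take $I=\mathbb A\times\omega$, with $\mathcal F$ generated by the sets $\mathbb A\times[n,\infty)$. Let $\mathbb X^+=\mathbb X\cup\{0,1\}$, with the single input $0$. For $a\in\mathbb A$ and non-leaves $v$, define
$$
\begin{aligned}
\xi^+(1)&=[\,(a',n)\mapsto0\,],\\
\xi^+(a)&=[\,(a',n)\mapsto 1\text{ if }a'=a,\text{ and }0\text{ otherwise}\,],\\
\xi^+(v,\varepsilon)&=[\,(a',n)\mapsto(vn,\varepsilon)\,].
\end{aligned}
$$
As before, $\xi^+$ is equivariant and injective. A rank function is given by $\rho(0)=0$, $\rho(1)=1$ and $\rho(v,\varepsilon)=h(v)+2$. Thus $\mathbb X^+$ is a maximally shared term graph with one input. By Lemma 5, it injects into no bounded set.

Let $T$ be the space of Section 4 for this $I$ and $\mathcal F$, formed in $\mathcal N$. Both $T$ and its frame of open sets are bounded. Let $\mathcal E$ be the category of internal sheaves on this locale in $\mathcal B$. Internal sheaves on a locale in a topos form a topos [Jo], so $\mathcal E$ is a topos.

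Concretely, the objects of $\mathcal E$ are the sheaves $W$ on $T$ in $\mathcal N$ for which $\coprod_UW(U)$ is bounded. The topos structure on sheaves is constructed from that of the base, and the structure of $\mathcal B$ is computed as in $\mathcal N$. So the inclusion $\mathcal E\to\mathrm{Sh}(T)^{\mathcal N}$ is logical.

Suppose $\mathcal E$ had an unconfused $\Phi$-algebra $W$. Proposition 3, applied in $\mathcal N$, would inject $\mathbb X^+$ into the bounded set $W(T)$, which is impossible. By Lemma 2, $\mathcal E$ has no initial $\Phi$-algebra.

An initial $\Phi$-algebra in the free topos would be unconfused. So would its image under the logical functor to $\mathcal E$. Hence the free topos has none. ∎

## 7. The small object argument and fibrant replacement

Let $(m_y)_{y\in Y}$ be an internal family of maps in a topos. A *lifting structure* on a map $f$ is an internal function assigning a diagonal filler to each $y$ and each commutative square from $m_y$ to $f$.

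If an algebraic weak factorisation system $(\mathsf L,\mathsf R)$ is cofibrantly generated by this family in the sense of [Sw1], then the category of $\mathsf R$-algebras is isomorphic, over the arrow category, to the category of maps with lifting structure. We use only this consequence of the definition.

**Proof of Theorem C(1).** For the family $\varphi+\varphi\to1+\varphi$, a lifting structure on $C\to1$ is exactly a $\Phi$-algebra structure on $C$, and the morphisms correspond.

Suppose $(\mathsf L,\mathsf R)$ exists. The free $\mathsf R$-algebra on $0\to1$ has the form $W\to1$. There is exactly one commutative square from $0\to1$ to any map $C\to1$. Thus $W$ is an initial $\Phi$-algebra, contradicting Theorem A. ∎

For part (2), fix the cartesian, distributive-lattice or De Morgan cube category. Let $\mathcal C$ be the topos of internal presheaves on it in $\mathcal E$, and let $\mathbb I$ be the interval. The powers $\mathbb I^n$ are representable. Write $\partial\mathbb I^n$ for the subobject on which some coordinate equals $0$ or $1$.

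A *homogeneous composition structure* on $W\in\mathcal C$ (compare [CHM]) assigns an element $\mathrm{hc}(\varphi,u)\in W$ to each $\varphi\in\Omega$ and each
$$u:\{r\in\mathbb I:\varphi\vee r=0\}\to W,$$
subject to $\varphi\Rightarrow\mathrm{hc}(\varphi,u)=u(1)$. Letting $\varphi$ range over all of $\Omega$ expresses that all monomorphisms are cofibrations.

A *free fibrant replacement* of $Z$ is an initial object among objects with such a structure and a map from $Z$. It is an initial algebra for a monic polynomial with reductions, with constructors $Z+\Omega$.

**Proof of Theorem C(2).** Suppose $W$ is a free fibrant replacement of $Z$, and let $b:1\to W$ be the image of a global point of $Z$. By Lemma 2, $W$ is unconfused. We build a separating system over $1$ in $\mathcal N$.

Regard open subsets of $T$ as subterminal objects of $\mathcal C$. For $s\in T$ of length $n$, put
$$\Gamma_s=T_s\times\mathbb I^n,\qquad\varphi_s=(T_s^\circ\times\mathbb I^n)\cup(T_s\times\partial\mathbb I^n).$$
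Let $K_s$ be the set of maps $\Gamma_s\to W$ that equal $b$ on $\varphi_s$, and let $j_s(*)=b$. We need one fact:

> (5) If $\Gamma_s=\varphi_s\cup\psi$, then $\psi\supseteq U(s,F)\times\mathbb I^n$ for some $F\in\mathcal F$.

To see this, note that the identity of $\mathbb I^n$ defines an $n$-dimensional section of $\Gamma_s$ over $T_s$. Its germ at $s$ is not in $\varphi_s$. Unions are computed in each dimension as unions of subsheaves, so its restriction to some $U(s,F)$ lies in $\psi$. That restriction generates $U(s,F)\times\mathbb I^n$, which proves (5).

A family $x\in\prod_iK_{si}$ glues to a map $T_s^\circ\times\mathbb I^{n+1}\to W$ that equals $b$ on $T_s^\circ\times\partial\mathbb I^{n+1}$. This is compatible with the constant map $b$ on
$$T_s\times\big((\partial\mathbb I^n\times\mathbb I)\cup(\mathbb I^n\times\{0\})\big).$$
Together they give a map
$$u_x:(\varphi_s\times\mathbb I)\cup(\Gamma_s\times\{0\})\to W.$$
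Put $\sigma_s(x)=\mathrm{hc}(\varphi_s,u_x):\Gamma_s\to W$. On $\varphi_s$ this equals $u_x(-,1)=b$, so it belongs to $K_s$.

If $x$ and $y$ agree on $F\in\mathcal F$, then $\sigma_s(x)$ and $\sigma_s(y)$ agree on $U(s,F)\times\mathbb I^n$ and on $\varphi_s$. These cover $\Gamma_s$, so $\sigma_s(x)=\sigma_s(y)$.

Conversely, if $\sigma_s(x)=\sigma_s(y)$, then (1) gives $\Gamma_s=\varphi_s\cup[\![u_x=u_y]\!]$. By (5), $x\sim y$.

Finally, suppose $\sigma_s(x)=b$. The element $b$ comes from a different constructor, which has no reduction. So (1) gives $\Gamma_s=\varphi_s$, contradicting (5) with $\psi=0$.

We have a separating system, and $K_{\langle\rangle}$ is bounded. Lemma 1 injects $\mathbb X^+$ into it, contradicting Lemma 5. ∎

## 8. IZF

The preceding toposes exploit the absence of Replacement. For Theorem B we need term graphs of unbounded size. We make every nonzero ordinal into one, using the following principle.

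> **(L)** For every ordinal $\theta$ there is a function $\lambda\mapsto C_\lambda$ on the nonzero limit ordinals below $\theta$, such that $C_\lambda$ is the class, modulo eventual equality, of an unbounded sequence $\omega\to\lambda$.

Principle (L) chooses classes of sequences. It does not choose representatives.

We use the following features of Gitik's construction [Gi]; see also the exposition in [Sc]. The ground model $M$ satisfies ZFC and has a proper class of strongly compact cardinals.

- **(G1)** For each regular cardinal $\alpha$ of $M$, the class forcing adds a one-to-one sequence $g_\alpha:\omega\to\alpha$ with unbounded range. Write $\dot g_\alpha$ for its canonical name.
- **(G2)** The automorphisms are given by families $\pi=(\pi_\alpha)$. Each $\pi_\alpha$ is a permutation of $\alpha$ moving finitely many points, and all but finitely many $\pi_\alpha$ are trivial. They act, through a dense class of conditions, on the values of the generic sequences. Thus $\pi\dot g_\alpha$ names $\pi_\alpha^{-1}\circ g_\alpha$.
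- **(G3)** A name is symmetric if, for some finite set $e$, it is fixed by all $\pi$ that are trivial on the coordinates in $e$. The hereditarily symmetric names define a model $N$ of ZF with the same ordinals as $M$.

**Lemma 6.** *Gitik's model $N$ satisfies (L).*

*Proof.* Fix $\theta$. In $M$, choose for each nonzero limit $\lambda<\theta$ an increasing cofinal map $f_\lambda:\alpha(\lambda)\to\lambda$, where $\alpha(\lambda)=\mathrm{cf}^M(\lambda)$. The sequence $c_\lambda=f_\lambda\circ g_{\alpha(\lambda)}$ is unbounded in $\lambda$.

For $t\in\lambda^{<\omega}$, let $\dot c_{\lambda,t}$ be the canonical name for $c_\lambda$ with its first $|t|$ entries overwritten by $t$. It is hereditarily symmetric.

Let $\dot C_\lambda$ be the name whose members, each with truth value $1$, are all the names $\pi\dot c_{\lambda,t}$. These form a set, because the image of a symmetric name under $\pi$ depends only on a fixed finite set of coordinates of $\pi$. The name $\dot C_\lambda$ is hereditarily symmetric and is fixed by every automorphism.

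Since $g_\alpha$ is one-to-one and $\pi_\alpha$ moves finitely many points, $\pi_\alpha^{-1}\circ g_\alpha$ is eventually equal to $g_\alpha$. So $\dot C_\lambda$ names exactly the set of sequences in $\lambda$ that are eventually equal to $c_\lambda$.

The canonical name for the function $\lambda\mapsto\dot C_\lambda$ is therefore hereditarily symmetric, and its interpretation witnesses (L). ∎

**Proof of Theorem B.** By Lemma 6, we may work in ZF + (L). Take $I=\omega$ with the cofinite filter, and let $T$ be the corresponding countable space.

Given $\theta>0$, make $\theta$ into a term graph with the single input $0$ by putting
$$\xi(\alpha+1)=[\alpha,\alpha,\alpha,\dots],\qquad\xi(\lambda)=[x]\ \text{ for any }x\in C_\lambda\quad(\lambda\text{ a limit}).$$
The identity is a rank function. If $(x_n)$ represents $\xi(\beta)$, then
$$\beta=\min_m\ \sup_{n\ge m}\,(x_n+1).$$
So $\xi$ is injective and the graph is maximally shared.

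If $\mathrm{Sh}(T)$ had an unconfused $\Phi$-algebra $W$, Proposition 3 would inject every ordinal into $W(T)$. This contradicts Hartogs' theorem. Every nonempty open $U\subseteq T$ contains an open set $T_s\cong T$, so $\mathrm{Sh}(U)$ has no unconfused $\Phi$-algebra either.

Now form the Heyting-valued universe $V^{(\mathcal O(T))}$. We use two standard facts, neither of which needs choice [Gr, FS]. This universe satisfies IZF, and over each open set $U$ its category of sets is equivalent to $\mathrm{Sh}(U)$.

The truth value of "there is an unconfused $\Phi$-algebra" is the union of the truth values of its instances. An instance with nonempty truth value $U$ would give an unconfused $\Phi$-algebra in $\mathrm{Sh}(U)$. So this truth value is empty.

By Lemma 2, the sentence "there is no initial $\Phi$-algebra" has truth value $T$. It is therefore consistent with IZF. ∎
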